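# Optimal Hamilton packings in the trace of a random walk on a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the graph of edges traversed by a simple random walk on $G(n,p)$. We prove that for every $p=p(n)$, with high probability, the following holds at all times simultaneously. If the trace has minimum degree $\delta$, then it is $\delta$-vertex-connected and contains $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles, together with a further matching of size $\lfloor n/2\rfloor$ when $\delta$ is odd. This is an optimal form of a theorem of Frieze, Krivelevich, Michaeli and Peled. We also determine the best constant in the density assumption of their theorem.

## 1 Introduction

A graph of minimum degree $\delta$ has at most $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles, and its vertex connectivity is at most $\delta$. In the binomial random graph $G(n,p)$ both bounds are typically attained. For connectivity this is due to Bollobás and Thomason [3]. For Hamilton cycles, Bollobás and Frieze [2] treated bounded minimum degree, and Frieze and Krivelevich [14] conjectured that no restriction on $p$ is needed. The proof was completed in complementary ranges of $p$ by Knox, Kühn and Osthus [17], Krivelevich and Samotij [18], and Kühn and Osthus [19].

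Frieze, Krivelevich, Michaeli and Peled [15] studied these properties for the *trace* of a simple random walk, that is, the graph of the edges it has traversed. They showed that for every $\varepsilon>0$ there is $C(\varepsilon)$ such that, for $p\ge C(\varepsilon)\ln n/n$, the trace of $(1+\varepsilon)n\ln n$ steps on $G(n,p)$ is typically Hamiltonian and $\Theta(\ln n)$-connected. For the complete graph they also proved hitting time results for one Hamilton cycle and for $k$-connectivity with $k$ fixed. Chen and Wang [5] recently extended the Hamiltonicity statement at time $(1+\varepsilon)n\ln n$ to $(n,d,\lambda)$-graphs with $d/\lambda$ large.

In this paper we show that the minimum degree of the trace on $G(n,p)$ determines exactly both its number of edge-disjoint Hamilton cycles and its connectivity. No assumption is made on $p$ or on the length of the walk.

The trace can often be sandwiched between two binomial random graphs, but this does not suffice for an exact result. If the average degree of the trace is about $D$, the sandwich loses a term of order $\sqrt{D\ln n}$ in the degrees. That is also the order of the whole gap between the average and the minimum degree. We show that a much tighter comparison holds outside a thinly spread set of vertices, and we prove a deterministic packing criterion which tolerates such a set.

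### 1.1 Notation and terminology

We write $\deg_H(v)$, $\delta(H)$, $\Delta(H)$ and $\kappa(H)$ for the degree of $v$, the minimum degree, the maximum degree and the vertex connectivity of a graph $H$. The external neighbourhood of a set $U$ is $N_H(U)$. The numbers of edges inside $U$ and between disjoint sets $U,W$ are $e_H(U)$ and $e_H(U,W)$. A *linear forest* is a vertex-disjoint union of paths.

A graph is *$(\rho,\lambda)$-jumbled* if $|e(U)-\rho|U|^2/2|\le\lambda|U|$ for every vertex set $U$. In that case, for disjoint $U,W$,
$$e(U,W)=\rho|U||W|\pm2\lambda(|U|+|W|).\tag{1}$$

For a simple random walk on a graph $G$ with vertex set $[n]$, let $\Gamma_t$ be the *simple* graph on $[n]$ formed by the edges traversed in the first $t$ steps. A walk started at an isolated vertex stays there. An event holds *with high probability* (**whp**) if its probability, over both the graph and the walk, tends to $1$. We assume throughout that $n$ is large.

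### 1.2 Our results

Call a graph $H$ on $n$ vertices *optimal* if it has the following two properties.

- $H$ contains $\lfloor\delta(H)/2\rfloor$ edge-disjoint Hamilton cycles and, if $\delta(H)$ is odd, a matching of size $\lfloor n/2\rfloor$ edge-disjoint from them.
- $\kappa(H)=\delta(H)$.

**Theorem 1.** *Let $p=p(n)\in[0,1]$ and $v\in[n]$, and run a simple random walk from $v$ on $G\sim G(n,p)$. Then **whp** $\Gamma_t$ is optimal for every $t\ge0$.*

Letting $t\to\infty$ recovers the results on $G(n,p)$ quoted above. Theorem 1 also gives hitting time results for all $p$ and all $k$.

**Corollary 2.** *With high probability, simultaneously for all $k\ge1$, the trace acquires $k$ edge-disjoint Hamilton cycles exactly when its minimum degree reaches $2k$, and becomes $k$-connected exactly when its minimum degree reaches $k$.*

Our second theorem locates the time at which Hamilton cycles appear. Put $\psi(c)=c\ln\frac{c}{c-1}$ for $c>1$, and $\psi(\infty)=1$. This is the constant in the cover time formula of Cooper and Frieze [6].

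**Theorem 3.** *Suppose $np/\ln n\to c\in(1,\infty]$, and let $t=\lfloor an\ln n\rfloor$ with $a>0$ fixed. If $a<\psi(c)$, then **whp** $\Gamma_t$ has an isolated vertex. If $a>\psi(c)$, then **whp** $\Gamma_t$ is optimal and has minimum degree $\Theta(\ln n)$.*

Thus the infimum of the admissible constants $C(\varepsilon)$ in [15] is $\psi^{-1}(1+\varepsilon)$, which is asymptotic to $1/(2\varepsilon)$ as $\varepsilon\to0$. The proof in [15] gives $1500\varepsilon^{-2}$.

### 1.3 Organization

Section 2 collects tools and sets up the walk in continuous time. Section 3 describes the structure of the trace. Section 4 proves the packing criterion, and Section 5 deduces Theorems 1 and 3. Section 6 contains some open questions.

## 2 Preliminaries

If $X$ is binomial with mean $\mu$, the Chernoff bounds give
$$\mathbb P(|X-\mu|\ge t)\le2\exp\big(-\tfrac t2\ln(1+t/\mu)\big).\tag{2}$$
We also use the standard converse. There is an absolute $c_1>0$ such that, if the variance $V$ of $X$ is large and $0\le t\le V/10$, then
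$$\mathbb P(X\ge\mu+t),\ \mathbb P(X\le\mu-t)\ \ge\ c_1e^{-t^2/(c_1V)}.\tag{3}$$

The next lemma is a special case of Finner's inequality.

**Lemma 2.1** ([12]). *Suppose independent random variables are attached to the pairs in $[n]$, and the event $\mathcal A_v$ depends only on the pairs containing $v$. Then $\mathbb P(\bigcap_{v\in S}\mathcal A_v)\le\prod_{v\in S}\mathbb P(\mathcal A_v)^{1/2}$ for all $S\subseteq[n]$.*

Applying this to complements, if every $\mathcal A_v$ has probability at least $n^{-1/2}$, then one of them occurs with probability at least $1-e^{-\sqrt n/2}$.

### 2.1 Expanders and decompositions

A graph on $N\ge3$ vertices is a *$C$-expander* if $|N(U)|\ge C|U|$ whenever $|U|<N/(2C)$, and any two disjoint sets of size at least $N/(2C)$ are joined by an edge.

**Theorem 2.2** ([10, Theorem 7.1]). *There is a constant $C_*\ge10$ such that every $C_*$-expander has a Hamilton path between any two distinct vertices. In particular it is Hamiltonian.*

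**Theorem 2.3** ([1]). *The edges of a graph of maximum degree $\Delta$ can be partitioned into at most $(1+o(1))\Delta/2$ linear forests, as $\Delta\to\infty$.*

**Theorem 2.4** ([4]). *If every edge $uv$ of a bipartite graph has a list of at least $\max\{\deg(u),\deg(v)\}$ colours, then the edges can be properly coloured from their lists.*

**Theorem 2.5** ([7]). *For large $n$, every $r$-regular graph on $n$ vertices with $r\ge\lfloor n/2\rfloor$ decomposes into Hamilton cycles and at most one perfect matching.*

**Lemma 2.6.** *Let the edges of a graph have weights $w_e\in[0,1]$, with all weighted degrees at most $\Delta$. Then there is a spanning subgraph whose degrees are within $16\sqrt\Delta$ of the weighted degrees, and whose adjacency matrix is within $16\sqrt\Delta$ of the weighted adjacency matrix in operator norm.*

*Proof.* Kyng, Luh and Song [20] proved that for any vectors $z_e$ there are $\xi_e\in\{0,1\}$ with
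$$\Big\|\sum_e(\xi_e-w_e)z_ez_e^{T}\Big\|\le4\Big\|\sum_ew_e(1-w_e)(z_ez_e^T)^2\Big\|^{1/2}.$$
For $e=uv$ take $z_e=(\mathbf 1_u+\mathbf 1_v)\oplus(\mathbf 1_u-\mathbf 1_v)$. Then $\|z_e\|^2=4$ and $\|\sum w_ez_ez_e^T\|\le4\Delta$, so the right side is at most $16\sqrt\Delta$. The two diagonal blocks on the left are the sum and the difference of the errors in the degree matrix and in the adjacency matrix. ∎

### 2.2 Properties of random graphs

Put $d=np$. If $d<0.99\ln n$, then **whp** $G$ has an isolated vertex and Theorem 1 is trivial. So we assume $d\ge0.99\ln n$. Let
$$B_0=\{v:\deg_G(v)<d/10\},\qquad \mathcal E(y)=\sum_{uv\in E(G)}(y_u-y_v)^2,\qquad \|h\|_G^2=\sum_u\deg_G(u)h_u^2 .$$
Call $G$ *typical* if it has the following properties.

- **(P1)** $G$ is connected and $\Delta(G)\le4d$.
- **(P2)** $|B_0|\le\sqrt n$, and any two vertices of $B_0$ are at distance at least $3$. If $d\ge2\ln n$, then $B_0=\varnothing$.
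- **(P3)** If $y=a\mathbf 1+h$, where $a$ is the degree-weighted mean of $y\in\mathbb R^n$, then $\mathcal E(y)\ge(1-d^{-1/3})\|h\|_G^2$.

**Lemma 2.7.** *With high probability, $G$ is typical or has an isolated vertex.*

*Proof.* It is classical that in this range $G$ **whp** consists of one large component and isolated vertices. A vertex has degree above $4d$ with probability at most $e^{-2d}$, and degree below $d/10$ with probability at most $e^{-0.66d}$. First moment estimates now give (P1) and (P2). Hoffman, Kahle and Paquette [16, Theorem 1.1] proved that for $d\ge(\frac12+\Omega(1))\ln n$, **whp** all nonzero eigenvalues of the normalized Laplacian of the large component are $1\pm O(d^{-1/2})$. This gives (P3). ∎

From now on we disregard atypical graphs: "**whp**" means that the probability that $G$ is typical and the event fails is $o(1)$. If this probability is $O(n^{-10})$, uniformly in the time parameter, we write **wvhp**.

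### 2.3 Properties of random walks

By symmetry we may start the walk at a uniformly random vertex. We run it in continuous time, using the familiar representation by stacks. Attach to each ordered pair $(u,v)$ a Poisson point process $\Pi_{uv}$ of rate $1$ on $[0,\infty)$, independently of each other and of $G$. The *local time* of $u$ is the time spent at $u$ so far. The walk jumps from $u$ to a neighbour $v$ when the local time of $u$ reaches a point of $\Pi_{uv}$. Its jumps form a simple random walk on $G$, and the uniform distribution is stationary.

Let $\Gamma(x)$ be the trace at time $nx$, and let $\ell_u$ be the local time of $u$ at that moment. Thus $\mathbb E\ell_u=x$. Let $G_y$ consist of the edges $uv$ of $G$ for which $\Pi_{uv}\cup\Pi_{vu}$ meets $[0,y]$. Then $G_\infty=G$ and
$$G_y\sim G(n,\rho(y)),\qquad \rho(y)=p(1-e^{-2y}).$$

Fix $G$, and write $\mathbb P_G$ and $\mathbb E_G$ for conditional probability and expectation. Let $A$ be the adjacency matrix and $\mathrm{Deg}$ the degree matrix of $G$. For edge weights $w_e\ge0$ let $A_w$ be the weighted adjacency matrix. The Feynman–Kac formula states that, for $f\in\mathbb R^n$,
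$$\mathbb E_G\Big[e^{\sum_uf_u\ell_u}\prod_{\text{jumps}}w_e\Big]=\frac1n\mathbf 1^Te^{nx\mathcal M}\mathbf 1\le e^{nx\lambda_{\max}(\mathcal M)},\qquad \mathcal M=A_w-\mathrm{Deg}+\operatorname{diag}f.\tag{4}$$
The product has a factor $w_e$ for each jump across $e$ up to time $nx$. As in the usual proofs of Chernoff bounds for Markov chains (see [21]), we estimate this eigenvalue.

**Lemma 2.8.** *Let $G$ be typical. Let $Q$ be a symmetric matrix with $\|Q\|\le d/80$, whose nonzero rows are indexed by at most $5d$ vertices, none in $B_0$. Then*
$$n\lambda_{\max}(A-\mathrm{Deg}+Q)\le\mathbf 1^TQ\mathbf 1+O\big(\|Q\mathbf 1\|^2/d\big).$$

*Proof.* Put $q=\mathbf 1^TQ\mathbf 1/n$ and $Q'=Q-qI$. We have $|q|\le\delta(G)/8$. This is clear if $B_0=\varnothing$, and otherwise $d<2\ln n$ and $q=o(1)$. Hence $h^TQ'h\le\|h\|_G^2/4$ for all $h$.

Write a unit vector as $y=a\mathbf 1+h$, as in (P3). Then $a^2\le\Delta(G)/(2e(G))=O(1/n)$. Since $\mathbf 1^TQ'\mathbf 1=0$,
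$$y^TQ'y-\mathcal E(y)\le2a\langle Q'\mathbf 1,h\rangle-\tfrac14\|h\|_G^2\le4a^2\sum_u\frac{(Q'\mathbf 1)_u^2}{\deg_G(u)}.$$
The last sum is $O(\|Q\mathbf 1\|^2/d)$, because $q^2\le\|Q\mathbf 1\|^2/n$ and $\sum_u1/\deg_G(u)=O(n/d)$. ∎

**Corollary 2.9.** *There is an absolute constant $C$ with the following property. Let $G$ be typical and $xd=\Omega(\ln n)$. Let $S\subseteq[n]\setminus B_0$ with $|S|\le4d$, and let $Y=\exp\sum_{u\in S}f_u(\ell_u-x)$, where $|f_u|\le\theta\le d/100$. Then:*

*(a) $\mathbb E_GY\le\exp(Cx\theta^2|S|/d)$.*

*(b) If $B_0=\varnothing$, $S\subseteq N_G(v)$ and $|S|\le xd$, then*
$$\mathbb E_G\big[Y\,\mathbf 1\{S\subseteq N_{\Gamma(x)}(v)\}\big]\le(Cx)^{|S|}\exp(Cx\theta^2|S|/d).$$

*Proof.* For (a), apply (4) and Lemma 2.8 with $Q=\operatorname{diag}f$. For (b), also give weight $1+1/x$ to the edges between $v$ and $S$. Now
$$\|Q\|\le\theta+\frac{\sqrt{|S|}}x\le \frac d{80},\qquad x\mathbf 1^TQ\mathbf 1=x\sum_{u\in S} f_u+2|S|,\qquad \frac{x\|Q\mathbf 1\|^2}d\le\frac{2x\theta^2|S|}d+2|S|.$$
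On the event in question, the product of the weights is at least $x^{-|S|}$. ∎

## 3 Walking on a typical graph

Put $x_0=0.9\ln n/d$ and $D=D(x)=n\rho(x)$. We first show that times before $x_0$ can be ignored, and that afterwards the vertices of very small degree lie far apart. We then compare the trace with the graphs $G_y$.

### 3.1 Vertices of small degree

**Lemma 3.1.** *Fix $\tau>0$. If $xd=\Theta(\ln n)$ and $d(1-e^{-(1+\tau)x})\le(1-\tau)\ln n$, then **whp** $\Gamma(x)$ has an isolated vertex. In particular, this holds for $x=x_0$.*

*Proof.* Let $x'=(1+\tau)x$. Let $U$ be the set of vertices $v$ such that $\Pi_{uv}\cap[0,x']=\varnothing$ for all $u\in N_G(v)$. With $\pi=p(1-e^{-x'})$ we have $\mathbb P(v\in U)=(1-\pi)^{n-1}$, and $\mathbb P(u,v\in U)\le(1-\pi)^{2n-4}$ for $u\ne v$. So $\mathbb E|U|\to\infty$, and **whp** $|U|\sim\mathbb E|U|$ by Chebyshev's inequality. By Markov's inequality it suffices to prove
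$$\mathbb P(G\text{ is typical and }v\text{ is visited by time }nx\mid v\in U)=o(1).$$

We may assume the walk does not start at $v$. Run a second walk on $G-v$ for time $nx$, with the same start and the same Poisson processes, and let $\ell'_u$ be its local times. It is independent of the edges and processes at $v$. The two walks agree until the first one enters $v$.

We may also assume that $G-v$ is typical. Indeed, Lemma 2.7 applies equally to $G-v$, and the conditional probability that $G-v$ has an isolated vertex while $G$ has none is $o(1)$.

If $v\in U$ is visited, then $\Pi_{uv}$ meets $(x',\ell'_u]$ for some $u\in N_G(v)$. Given $v\in U$ and the second walk, this has probability at most $p\sum_u\min\{1,(\ell'_u-x')_+\}$. The vertices of $B_0(G-v)$ contribute $o(1)$. For any other $u$, Corollary 2.9(a), with $\theta$ a small multiple of $\tau d$, gives
$$\mathbb E(\ell'_u-x')_+\le\theta^{-1}\exp\big(-\theta\tau x/2+O(x\theta^2/d)\big)=o(1/d).$$
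Summing over $u$ completes the proof. ∎

**Lemma 3.2.** *(a) There is $\zeta>0$ such that **whp** the following holds for all $x\ge x_0$ with $D(x)<\ln^{3/2}n$. Any two vertices of degree at most $\zeta\ln n$ in $\Gamma(x)$ are at distance at least $5$ in $\Gamma(x)$.*

*(b) Fix $\tau>0$. If $xd=\Theta(\ln n)$ and $d(1-e^{-(1-\tau)x})\ge(1+\tau)\ln n$, then **whp** $\delta(\Gamma(x))=\Omega(\ln n)$.*

*Proof.* Fix $\theta\in(0,1)$, and let $xd=\Theta(\ln n)$. Let $\xi>0$ be a small constant. Call $v$ *rare* if $\deg_G(v)\le\xi\ln n$, or if the walk leaves $v$ at most $\xi\ln n$ times by time $nx$.

Successive exits from $v$ go to independent uniform neighbours. So if $\deg_G(v)>\xi\ln n$, the first $j=\lceil\xi\ln n\rceil$ exits use at most $\zeta\ln n$ edges with probability at most $2^j(\zeta/\xi)^{j-\zeta\ln n}$. This is below $n^{-2}$ for small $\zeta=\zeta(\xi)$. Hence **whp** every vertex of degree at most $\zeta\ln n$ in $\Gamma(x)$ is rare.

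If $d\le\ln^2n$, put $x_*=1$ and $G^*=G$. Otherwise put $x_*=\ln^{3/2}n/d$ and $G^*=\Gamma(x_*)$. In both cases $G^*$ contains all the traces considered in (a), and $dx_*\le\ln^2n$. Let $G$ be typical, let $S$ be a set of one or two vertices, and let $P$ be a set of at most four edges of $G$. Write $\operatorname{vol}S=\sum_{u\in S}\deg_G(u)$. We claim that
$$\mathbb P_G(\text{all vertices of }S\text{ are rare},\ P\subseteq G^*)\le n^{O(\xi)}x_*^{|P|}e^{-\theta x\operatorname{vol}S},\tag{5}$$
with an implied constant independent of $\xi$.

If $d\le\ln^2n$, we may take $P=\varnothing$. We may also delete from $S$ the vertices of degree at most $\xi\ln n$ in $G$, since $x=O(1)$.

Choose $\gamma>0$ with $\theta(1+\gamma)<1-2\gamma$, and then a small constant $z>0$. Use the weights $w_e=z^{|e\cap S|}(1+\mathbf 1\{e\in P\}/x_*)$. Given a vector $g$, multiply its coordinates in $S$ by $z$, and write the result as $y=a\mathbf 1+h$, as in (P3). Then
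$$g^T(A_w-\mathrm{Deg})g=-\mathcal E(y)-(z^{-2}-1)\sum_{u\in S}\deg_G(u)y_u^2+\frac2{x_*}\sum_{uv\in P}y_uy_v.$$
If $P\neq\varnothing$, then $B_0=\varnothing$ and $1/x_*=o(d)$, so the last term is $o(a^2\operatorname{vol}S+\|h\|_G^2)$. For $z$ small enough,
$$(1-\gamma)h_u^2+(z^{-2}-1)(a+h_u)^2\ge(1-2\gamma)a^2.$$
By (P3), the quadratic form is therefore at most $-(1-2\gamma-o(1))a^2\operatorname{vol}S-(\gamma-o(1))\|h\|_G^2$.

On the other hand, $\|g\|^2\le(1+\gamma)na^2+O(\|h\|^2)$, and $\operatorname{vol}S/n=o(\delta(G))$ by (P1) and (P2). It follows that $n\lambda_{\max}(A_w-\mathrm{Deg})\le-\theta\operatorname{vol}S$.

If $P\ne\varnothing$, continue from time $nx$ to time $nx_*$ with the weights $1+\mathbf 1\{e\in P\}/x_*$. This inserts into (4) a second matrix exponential, which has norm $O(1)$ by Lemma 2.8. On the event in (5), the product of all weights is at least $z^{4\xi\ln n+2}x_*^{-|P|}$. This proves (5).

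Now fix $S$ and a set $P$ of at most four pairs, and average (5) over $G$. The resulting bound is
$$n^{O(\xi)}(px_*)^{|P|}\exp\big(-|S|\,d(1-e^{-\theta x})\big).$$
For (b), take $\theta=1-\tau$, $|S|=1$ and $P=\varnothing$, and sum over $S$. For (a), take $x=x_0$ and $\theta=0.95$, so that $d(1-e^{-\theta x})\ge0.57\ln n$. Sum over paths $P$ of length at most four, with $S$ the set of their ends. The total is $n^{1-1.14+O(\xi)+o(1)}=o(1)$. Since degrees increase with time, (a) follows. ∎

### 3.2 Comparison with a random graph

In this subsection $x_0\le x\le n$ and $\Gamma=\Gamma(x)$. Put
$$\sigma=\sqrt{D\ln n},\qquad \omega=\sqrt{x\ln n/d}.$$
We have $D\ge0.8\ln n$, $D=\Theta(d\min\{1,x\})$ and $\omega\le1.1x$. Moreover,
$$n|\rho(y)-\rho(x)|\le3a\sigma\qquad\text{if }y\ge0\text{ and }|y-x|\le a\omega.\tag{6}$$
Indeed, for $y\ge x/2$ the left side is at most $2de^{-x}a\omega$, and $2xe^{-2x}\le1-e^{-2x}$. For $y<x/2$ it is at most $D$, and then $D\le2xd\le8a^2\ln n$.

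Apply Corollary 2.9(a) to single vertices, with $\theta$ a small multiple of $\sqrt{d\ln n/x}$. For an absolute constant $K_0$ we get that **wvhp**
$$|\ell_u-x|\le K_0\omega\quad\text{for all }u\notin B_0.\tag{7}$$
Put $y^\pm=(x\pm K_0\omega)_+$ if $d\ge2\ln n$, and $y^-=0$, $y^+=\infty$ otherwise. In both cases, **wvhp**
$$G_{y^-}\subseteq\Gamma\subseteq G_{y^+},\qquad n\rho(y^\pm)=D\pm O(\sigma).\tag{8}$$
The next theorem replaces $O(\sigma)$ by $\varepsilon\sigma$ outside an exceptional set.

**Theorem 3.3.** *For every $\beta>0$ there is $c>0$, and for every $\beta,\varepsilon>0$ there is $\eta>0$, such that the following holds. If $x_0\le x\le n$ and $\rho(x)\le1-\beta$, then **wvhp** there is a set $L\subseteq[n]$ such that:*

- **(T1)** *$|L|\le\varepsilon n$, and every vertex has at most $b=O(1+Dn^{-\eta})$ neighbours in $L$ in the graph $\Gamma$;*
- **(T2)** *every vertex outside $L$ has degree $D\pm\varepsilon\sigma$ in $\Gamma$;*
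- **(T3)** *$\Gamma-L$ is $(D/n,\varepsilon\sigma)$-jumbled;*
- **(T4)** *$D-\sigma/c\le\delta(\Gamma)\le D-c\sigma$ and $\Delta(\Gamma)\le D+\sigma/c$.*

We may assume that $\varepsilon$ is small in terms of $\beta$, and it suffices to prove (T2) and (T3) with $6\varepsilon$ in place of $\varepsilon$.

If $x\le\ln\ln n$, put $x^\pm=x\pm\varepsilon\omega$. Otherwise put $x^\pm=x\pm K_0\omega$. In both cases
$$n\rho(x^\pm)=D\pm3\varepsilon\sigma.\tag{9}$$
In the first case this is (6). In the second, $K_0\omega\le x/2$ and the error is at most $2de^{-x}K_0\omega=o(\sigma)$. Define $L=B_0\cup B_1\cup B_2$, where
$$B_1=\{u\notin B_0:\ell_u\notin[x^-,x^+]\},$$
$$B_2=\{u:|\deg_{G_y}(u)-n\rho(y)|>\varepsilon\sigma\text{ for some }y\in\{x^-,x^+\}\}.$$

*Proof of (T1).* Property (P2) deals with $B_0$. If $x>\ln\ln n$, then **wvhp** $B_1=\varnothing$ by (7). Otherwise apply Corollary 2.9 with $f_u=\pm\theta$, where $\theta$ is a small multiple of $\varepsilon\sqrt{d\ln n/x}$, and sum over the signs. For a small $\eta=\eta(\varepsilon)$ and $|S|\le\min\{xd,4d\}$ we obtain
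$$\mathbb P_G(S\subseteq B_1)\le n^{-2\eta|S|},\qquad \mathbb P_G(S\subseteq B_1\cap N_\Gamma(v))\le\big(O(\min\{1,x\})\,n^{-2\eta}\big)^{|S|}.$$
Part (b) of the corollary is needed only for $x\le0.4$, and then $d\ge2\ln n$, so $B_0=\varnothing$.

Let $j=\lceil Dn^{-\eta}+20/\eta\rceil$. Summing over the $j$-subsets of $N_G(v)$, the probability that $v$ has $j$ neighbours in $B_1$ is at most
$$\big(O(D)\,n^{-2\eta}/j\big)^j=O(n^{-20}).\tag{10}$$

For $B_2$, fix $v$ and ignore the pairs containing $v$. This changes the other degrees by at most one. By (2) and Lemma 2.1, after decreasing $\eta$, every set $S\not\ni v$ satisfies
$$\mathbb P(S\subseteq B_2)\le n^{-2\eta|S|},\qquad \mathbb P\big(S\subseteq B_2\cap N_{G_{y^+}}(v)\big)\le\big(\rho(y^+)n^{-2\eta}\big)^{|S|}.$$
Summing over all $j$-sets and using (8) gives (10) again. So we can take $b=2j+1$. Finally, Markov's inequality for the number of $\lceil20/\eta\rceil$-subsets of $B_i$ shows that **wvhp** $|B_i|\le\varepsilon n/3$ for $i=1,2$. ∎

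*Proof of (T2).* Let $Z_v^+$ be the total number of points of $\Pi_{uv}$ in $(x^+,\ell_u]$, over all $u\in N_G(v)\setminus B_0$. Define $Z_v^-$ in the same way with the intervals $(\ell_u,x^-]$, and put $Z_v=Z_v^++Z_v^-$. We claim that **wvhp**
$$Z_v\le\varepsilon\sigma\quad\text{for all }v.\tag{11}$$

For $x>\ln\ln n$ this follows from (7). Otherwise let $\Lambda_v=\sum_{u\in N_G(v)\setminus B_0}|\ell_u-x|$. Corollary 2.9(a) with $\theta=\sqrt{d/x}$, summed over signs, gives $\mathbb E_Ge^{\theta\Lambda_v}\le e^{O(d)}$. So **wvhp** all $\Lambda_v$ are at most some deterministic
$$\Lambda=O(\sqrt{xd})=O(\sqrt{D\ln\ln n})=o(\sigma).$$

As the walk runs, $Z_v^+$ is a counting process whose compensator at time $nx$ is $\sum_u(\ell_u-x^+)_+\le\Lambda_v$. Given the walk up to time $nx$, the variable $Z_v^-$ is Poisson with mean at most $\Lambda_v$, since it counts points not yet examined. In both cases $\mathbb E_G\exp(\lambda Z_v^\pm-(e^\lambda-1)\Lambda_v)\le1$ for $\lambda\ge0$. Hence
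$$\mathbb P_G(Z_v^\pm\ge\varepsilon\sigma/2,\ \Lambda_v\le\Lambda)\le\Big(\frac{2e\Lambda}{\varepsilon\sigma}\Big)^{\varepsilon\sigma/2}\le n^{-20},$$
as $\sigma=\Omega(\ln n)$. This proves (11).

If $v\notin L$, then $x^-\le\ell_v\le x^+$, and $v$ has at most one neighbour in $B_0$. Therefore
$$\deg_{G_{x^-}}(v)-Z_v-1\le\deg_\Gamma(v)\le\deg_{G_{x^+}}(v)+Z_v+1.$$
Now use (9), (11) and $v\notin B_2$. ∎

*Proof of (T3).* The graph $\Gamma-L$ lies between $G_{x^-}-L$ and $G_{x^+}-L$. A set of $u$ vertices spans on average at most $Du^2/n$ edges of $G_{x^\pm}$. By (2) and the concavity of the logarithm, a deviation of $\varepsilon\sigma u$ has probability at most
$$2\exp\Big(-\frac{\varepsilon\sigma u}2\ln\Big(1+\frac{\varepsilon\sigma}D\cdot\frac nu\Big)\Big)\le2\exp\Big(-\frac{\varepsilon^2}2\,u\ln\Big(1+\frac nu\Big)\ln n\Big).$$
Since $\binom nu\le\exp(3u\ln(1+n/u))$, **wvhp** no set deviates by this much. Together with (9), this gives (T3). ∎

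*Proof of (T4).* By (8) and (2), all degrees are **wvhp** $D\pm O(\sigma)$. It remains to find a vertex of small degree. If $B_0\ne\varnothing$, then $\delta(\Gamma)\le0.2\ln n\le D/4$, which suffices.

Let $I_v$ be the total number of points in $[0,x^+]$ of the processes $\Pi_{uv}$ with $u\in N_G(v)$. Let $O_v$ be the same count for the processes $\Pi_{vu}$. Exchanging the two families preserves $G_{x^+}$. The degrees of $G_{x^+}$ have variance $\Omega(\beta D)$. So by (3) and this symmetry, for small $c=c(\beta)$ the event
$$\deg_{G_{x^+}}(v)\le n\rho(x^+)-2c\sigma\quad\text{and}\quad I_v\le O_v$$
has probability at least $n^{-1/2}$. By Lemma 2.1, **wvhp** it holds for some $v$.

Suppose $B_0=\varnothing$. The walk enters this vertex at most $I_v+Z_v$ times, so it leaves it at most $O_v+Z_v+1$ times. Thus at most $Z_v+1$ exits occur after the local time of $v$ passes $x^+$. By (9) and (11),
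$$\deg_\Gamma(v)\le\deg_{G_{x^+}}(v)+2Z_v+1\le D-c\sigma.\qquad∎$$

## 4 Packing Hamilton cycles

This section is deterministic, and its notation is independent of Sections 2.2–3. We prove the following criterion.

**Theorem 4.1.** *For every $c>0$ there is $\varepsilon>0$ such that the following holds for large $n$. Let $\Gamma$ be a graph on $n$ vertices, let $1\le k\le\delta(\Gamma)/2$ be an integer, and let $D$ satisfy $s:=D-2k\ge c\sqrt{D\ln n}$. Suppose that a vertex set $L$ and an integer $1\le b\le\varepsilon D$ satisfy:*

- **(Q1)** *$|L|\le\varepsilon n$, and every vertex has at most $b$ neighbours in $L$;*
- **(Q2)** *every vertex outside $L$ has degree $D\pm\varepsilon s$, and $\Delta(\Gamma)\le D+s/c$;*
- **(Q3)** *$\Gamma-L$ is $(D/n,\varepsilon s)$-jumbled;*
- **(Q4)** *either $k\ge2b$, or any two vertices of degree less than $10b^2$ are at distance at least $5$.*

*Then $\Gamma$ contains $k$ edge-disjoint Hamilton cycles.*

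We first decide how each cycle passes through $L$, and record this by a matching on the other vertices. The cycles are then built in rounds. Each round uses a fresh jumbled graph together with the edges left over from earlier rounds. Iterating on the leftover is an idea of Knox, Kühn and Osthus [17]. Completing linear forests through reserved vertex sets is also an established method; see [11] and [8].

Below, a *matching on $V$* is any set of disjoint pairs from $V$, regarded as additional edges. To *complete* it in a graph is to extend it, by edges of that graph, to a Hamilton cycle on $V$.

### 4.1 Completing one matching

**Lemma 4.2.** *There is a constant $K$ such that the following holds for large $d$. Let $H$ be a graph on $N$ vertices with all degrees in $[d,d^2]$, and let $1\le m\le N/K$ be an integer. Suppose that:*

*(i) $e(U)\le d|U|/K$ whenever $|U|\le Km$;*

*(ii) any two disjoint sets of size $m$ are joined by an edge.*

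*Then every matching $M$ on $V(H)$ with $|M|\le m/K$ can be completed in $H$.*

*Proof.* Take $K$ large in terms of $C_*$. We use the following consequence of (i).

$(*)$ If $|Z|\le2m$ and every vertex of $Z$ has at least $d/8$ neighbours in a set $Y$, then $|Y|\ge2C_*|Z|$.

Indeed, $Z\cup Y$ spans at least $d|Z|/16$ edges.

By the local lemma there is a partition $V(H)=V_1\cup V_2\cup V_3$ such that every vertex has at least $d/4$ neighbours in each part. Start with $X=V(M)$, and repeatedly add to $X$ a vertex with at least $d/8$ neighbours in $X$. By (i), this stops with $|X|\le4|M|$. Every vertex outside $X$ then has at least $d/8$ neighbours in each $V_i\setminus X$.

*Covering $X$.* Call the pairs of $M$, and the remaining single vertices, *blocks*. By (i), in any nonempty union of blocks inside $X$, some block has degree sum at most $4d/K$. So we can order the blocks in $X$ so that each vertex of $X$ has at most $4d/K$ neighbours in its own and earlier blocks. Put the blocks outside $X$ last.

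Each $v\in X$ now has at least $d/8$ neighbours in $V_1$ that lie in later blocks. By $(*)$ and Hall's theorem, we can assign two such neighbours to each $v\in X$ so that no block is used twice. Go through $X$ in order. Add as many of the two assigned edges at $v$ as are needed to make its degree two, counting $M$.

Each block receives at most one edge from earlier blocks, so no cycle and no vertex of degree three is created. We obtain at most $4m/K$ disjoint paths which contain $M$, have $X$ as their set of inner vertices, and have their set of ends $T$ in $V_1\setminus X$.

*Joining the paths.* We use the Friedman–Pippenger argument [13], with removal of leaves as in [9]. Put $Y=V_2\setminus X$. For $Z\subseteq T\cup Y$, let $Y(Z)$ be the set of vertices of $Y$ with a neighbour in $Z$. For a subgraph $F\subseteq H$ with $T\subseteq V(F)\subseteq T\cup Y$, let $c_F(v)=4-\deg_F(v)$ if $v\in V(F)$, and $c_F(v)=3$ otherwise. Define
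$$\varphi_F(Z)=|Y(Z)\setminus V(F)|-\sum_{v\in Z}c_F(v).$$
Call $F$ *good* if $\varphi_F(Z)\ge0$ whenever $|Z|\le2m$. The edgeless graph on $T$ is good by $(*)$. Goodness is preserved by adding an edge inside $V(F)$, and by deleting a leaf that lies in $Y$.

Suppose that $F$ is good, $|V(F)|\le5m$, and $v\in V(F)$ has degree at most three in $F$. We claim that a leaf can be attached to $v$ while keeping $F$ good. Call $Z$ *tight* if $|Z|\le2m$ and $\varphi_F(Z)=0$. By $(*)$, tight sets have fewer than $m$ elements. Since $\varphi_F$ is submodular, they are closed under union. Let $Z$ be the union of all tight sets avoiding $v$. As $\varphi_F(Z\cup\{v\})\ge0$, the vertex $v$ has a neighbour in $Y\setminus(V(F)\cup Y(Z))$. Attaching this neighbour proves the claim.

While there are $j\ge2$ paths, choose two disjoint groups of $\lfloor j/2\rfloor$ paths. From one end of each, grow a balanced binary tree with $\lceil m/\lfloor j/2\rfloor\rceil$ vertices. By (ii), some edge joins trees of different groups. Add it, and delete leaves until only the resulting connection between two ends remains.

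This joins two paths and uses at most $2\log_2(4m/j)$ vertices of $Y$. The sum of these numbers over $j\le4m/K$ is at most $m$, and the trees add at most $2m$ vertices. Hence $|V(F)|\le5m$ throughout. We end with one path $P$ which contains $M$, avoids $V_3\setminus X$, and has at most $2m$ vertices.

*Closing the cycle.* Delete the inner vertices of $P$. The remaining graph has minimum degree at least $d/8$. It is a $C_*$-expander: use $(*)$ for sets of size at most $m$, and (ii) for larger sets. Theorem 2.2 gives a Hamilton path in it between the ends of $P$. If $M$ is empty, the same argument shows that $H$ itself is a $C_*$-expander. ∎

### 4.2 One round

**Lemma 4.3.** *For every $c>0$ there is $\eta>0$ such that the following holds for large $N$, all $d\ge c\ln N$ and all $\alpha\in[1/20,1]$. Let $J$ and $R$ be edge-disjoint graphs on an $N$-set $V$. Suppose that $J$ has degrees $(1\pm\eta)d$, and that $R$ has degrees $(\alpha\pm\eta)d$ and is $(\alpha d/N,\eta d)$-jumbled. Let $M_1,\dots,M_r$, with $r\le0.4d$, be matchings on $V$ of size at most $\eta N$, such that each vertex is covered by at most $\eta d$ of them.*

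*Then all the $M_i$ can be completed in $J\cup R$ without using an edge twice.*

*Proof.* Choose integers $g,q$ and constants $\theta,\eta$ with $1/K\gg1/g\gg1/q\gg\theta\gg\eta$, where $\eta$ is also small in terms of $c$. Put
$$a=\frac{\alpha d}{2q},\qquad d'=\Big(1-\frac1q\Big)\frac d{gq}.$$
By Lemma 2.6, split $R$ into $R'$ and $R''$, each with degrees $(\alpha/2\pm\eta)d$ and each $(\alpha d/2N,\eta d)$-jumbled. Orient $R''$ so that in-degree and out-degree differ by at most one at every vertex.

*Reserved sets.* Take $g$ independent random partitions of $V$ into $q$ classes, and call the $gq$ classes *cells*. Assign each edge of $J$ to a random cell. Let $J_W$ be the graph on $V\setminus W$ formed by the edges assigned to $W$ that avoid $W$. By the local lemma we can ensure the following for all vertices $v$ and distinct cells $W,W'$.

- The vertex $v$ has $(1\pm0.1)a$ $R'$-neighbours in $W$, and at most $2a/q$ in $W\cap W'$.
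- It has at least $a/3$ $R''$-out-neighbours in $W$.
- If $v\notin W$, then its degree in $J_W$ is $(1\pm2\eta)d'$.

Indeed, each condition fails with probability $e^{-\Omega(d)}$ and depends on $O(d^2)$ others. The first condition and the jumbledness of $R'$ give $|W|\ge N/(2q)$.

*Linear forests.* By Theorem 2.3, $J_W$ decomposes into between $(1-2\eta)d'/2$ and $(1+4\eta)d'/2$ linear forests on $V\setminus W$. Each vertex has degree less than two in at most $6\eta d'$ of them. So at least $0.49d'\ge\lceil r/(gq)\rceil$ of the forests have at most $\sqrt\eta N$ such vertices.

Distribute the indices $1,\dots,r$ evenly among the cells. In each cell take as many of these forests as there are indices, and match them to the indices by a random bijection. Let $F_i$ be the forest given to $i$.

Say that $F_i$ is *hit at $v$* if an $F_i$-neighbour of $v$ lies in $V(M_i)$. For a given forest and vertex, at most $2\eta d$ indices would cause a hit. So the probability of at least $j=\lceil\theta d\rceil$ hits at $v$ in one cell is at most $(2\eta d)^j/j!\le N^{-2}$. Fix bijections for which this never happens.

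Let $i$ belong to the cell $W$. Delete from $F_i$ the edges meeting $V(M_i)$, and add $M_i$. Call the resulting linear forest $F_i'$. Let $T_i$ be the set of vertices outside $W$ with degree less than two in $F_i'$. Then $|T_i|\le2\sqrt\eta N$, and each vertex lies in at most $7\eta d+gq\theta d\le a/24$ of the sets $T_i$. Let $M_i'$ be the matching on $W\cup T_i$ that pairs the ends of each nontrivial path of $F_i'$. Its size is at most $3\sqrt\eta N$.

*Completion.* Treat the indices one at a time. Let $H_i$ be the graph on $W\cup T_i$ formed by the unused edges of $R'[W]$ and the unused edges of $R''$ directed from $T_i$ to $W$. It suffices to complete $M_i'$ in $H_i$.

Every vertex has lost at most $a/12$ of its out-edges in $R''$. A vertex of $W$ lies in $g$ cells, so the number of its edges in $R'[W]$ that have been used is at most
$$2\Big\lceil\frac r{gq}\Big\rceil+\frac{2ga}q\le\xi a,\qquad\text{where }\xi=\frac{40}g+\frac{2g}q.$$
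Thus the degrees of $H_i$ lie between $a/4$ and $2d\le(a/4)^2$.

Put $m=\lceil N/(10K^2q)\rceil$. Then $m\le|W|/K$ and $|M_i'|\le m/K$. The jumbledness of $R$ gives $e_{H_i}(U)\le a|U|/(4K)$ for $|U|\le Km$. Any two disjoint $m$-sets in $H_i$ contain subsets of $W$ of size $\lceil m/2\rceil$. By (1), these subsets are joined by at least $am/(50K^2)>\xi am$ edges of $R'$, so one of those edges is unused. Lemma 4.2 now applies, with $a/4$ in place of $d$. ∎

### 4.3 Proof of Theorem 4.1

Since $s\le D$, we have $s\ge c^2\ln n$. Also $\sqrt D=o(s)$. Take $\eta$ from Lemma 4.3 for the constant $c^2/4$, and let $\varepsilon\ll\eta,c$. Put $H=\Gamma-L$ and $V=V(H)$. The degrees of $H$ are $(1\pm2\varepsilon)D$.

**Step 1: choosing the edges at $L$.** We find a set $P$ of edges meeting $L$, such that every vertex of $L$ has $P$-degree $2k$, and every $v\in V$ has at most $s/100$ edges to $L$ outside $P$. The last condition is automatic if $k\le D/4$, since then $b\le2\varepsilon s$.

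Suppose first that $k\ge2b$. Each $u\in L$ discards $\deg_\Gamma(u)-2k$ of its edges to $V$ and keeps all its other edges. If $k>D/4$, the discarded edges form at most a fraction $4(1+1/c)s/D$ of the edges from $u$ to $V$. Spread this fraction evenly over those edges and use the integrality of flows. Then each $v\in V$ loses at most $1+4(1+1/c)\varepsilon s\le s/100$ edges.

Suppose now that $k<2b$, so that $k\le D/4$. Choose any $2k$ edges at each vertex of $L$ of degree less than $10b^2$. By (Q4) these stars are disjoint. Every other $u\in L$ is adjacent to leaves of at most one star, so it has at least $10b^2-b-2k\ge2kb$ neighbours in $V$ outside the stars. By (Q1) and Hall's theorem, we can give each such $u$ its own $2k$ of these neighbours. Use $2k-1$ of them if $u$ is a leaf of a star, and all of them otherwise. In this case every vertex has at most one $P$-neighbour in $L$.

**Step 2: colouring these edges.** In both cases $P[L]$ has a proper edge colouring with colours from $[k]$. Split each $u\in L$ into two copies. The first takes $k$ of the $P$-edges from $u$ to $V$, each with list $[k]$. The second takes the other $k-\deg_{P[L]}(u)$ edges, each with the list of colours not yet used at $u$.

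The size of the list of an edge equals the degree of its copy, and it is at least the $P$-degree of its end in $V$. So Theorem 2.4 gives a proper colouring from the lists.

Each colour class now consists of disjoint paths of length two or three, with ends in $V$, whose inner vertices are exactly the vertices of $L$. Let $M_i$ be the matching on $V$ formed by the pairs of ends in colour $i$. Then $|M_i|\le\varepsilon n$, and each $v\in V$ is covered by $\deg_P(v)\le\varepsilon D$ of the matchings. It remains to complete $M_1,\dots,M_k$ edge-disjointly in $H$.

**Step 3: rounds and reserves.** Define
$$k_0=k,\qquad D_j=2k_j+s/2,\qquad k_{j+1}=\max\{0,\ k_j-\lceil D_j/4\rceil\}.$$
There is a round $j$ for each $j$ with $k_j>0$, and it completes the $M_i$ with $k_{j+1}<i\le k_j$. Sums over $j$ below range over the rounds. The numbers $D_j\ge s/2$ at least halve from one round to the next.

Number the matchings randomly. The number of $i\le k_j$ with $v\in V(M_i)$ is hypergeometric, with mean at most $\varepsilon Dk_j/k\le4\varepsilon D_j$. It exceeds $\eta D_j/4$ with probability at most $(16e\varepsilon/\eta)^{\eta D_j/4}\le n^{-2}$. So we may assume that, for all $v$ and $j$,
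$$|\{i\le k_j:v\in V(M_i)\}|\le\eta D_j/4.\tag{12}$$

Put $q_j=D_j/(20D)$ and $q=\sum_jq_j\le D_0/(10D)$. Choose edge-disjoint graphs $R_j\subseteq H$ in turn, applying Lemma 2.6 to $H-\bigcup_{i<j}R_i$ with the constant weight $q_j/(1-\sum_{i<j}q_i)$.

Let $E_j$ be the larger of the degree error and the operator norm error of $R_j$, relative to $H$ with all weights $q_j$. Then $E_j\le O(\sqrt{D_j})+2q_j\sum_{i<j}E_i$, and so $\sum_jE_j=O(\sqrt D)=o(s)$. Consequently $R_j$ has degrees $D_j/20\pm O(\varepsilon D_j)$, and it is $\big(D_j/(20|V|),O(\varepsilon D_j)\big)$-jumbled. With $R=\bigcup_jR_j$, the graph $H'=H-R$ is $((1-q)D/n,2\varepsilon s)$-jumbled.

**Step 4: adjusting the degrees.** For $v\in V$ put
$$t(v)=D_0-\deg_P(v)-\deg_R(v),\qquad z(v)=\deg_{H'}(v)-t(v).$$
Then $t(v)=D_0-qD\pm4\varepsilon D$, where $D_0-qD\ge0.45D$. By (Q2) and Step 1, $z(v)=s/2\pm s/50$.

We claim that $H'$ has edge weights in $[0,1]$ with weighted degrees $t(v)$. By the max-flow min-cut theorem in the bipartite double cover, followed by symmetrization, it suffices to show that
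$$e_{H'}(S,T)\le t(S)+z(T)\quad\text{for all disjoint }S,T\subseteq V.\tag{13}$$

The left side is at most $t(S)+z(S)$, and also at most $t(T)+z(T)$. So we may assume that $z(S)>z(T)$ and $t(T)>t(S)$. Then $|S|$ and $|T|$ are within a factor of two of each other, and both are at most $2n/3$. Let $\mu$ be the smaller size. By (1),
$$e_{H'}(S,T)\le\big(\tfrac23(1-q)+12\varepsilon\big)D\mu\le(0.97-q)D\mu\le(\min t+\min z)\mu.$$
This proves (13). Round the weights by Lemma 2.6 and add $R$. We obtain a graph $H_0$ with $R\subseteq H_0\subseteq H$ and
$$\deg_{H_0}(v)=D_0-\deg_P(v)\pm O(\sqrt D).$$

**Step 5: building the cycles.** Suppose that the $M_i$ with $i>k_j$ have been completed in $H_0-\bigcup_{i\ge j}R_i$. Each completion used exactly $2-\mathbf 1\{v\in V(M_i)\}$ edges at $v$. So the number of unused edges of $H_0$ at $v$ is
$$D_j-|\{i\le k_j:v\in V(M_i)\}|\pm O(\sqrt D).$$
In particular, errors do not accumulate between rounds.

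Let $J$ consist of the unused edges of $H_0-\bigcup_{i\ge j}R_i$, and put $d=D_j-\sum_{i\ge j}D_i/20\in[0.9D_j,D_j]$. By (12), the degrees of $J$ are $(1\pm\eta)d$. Round $j$ has at most $\lceil D_j/4\rceil\le0.4d$ matchings. Lemma 4.3, applied to $J$ and $R_j$ with $\alpha=D_j/(20d)$, completes them. The theorem follows by induction. ∎

## 5 Hamiltonicity and vertex connectivity

We return to the walk, and first reduce Theorem 1 to a polynomial number of times. By Lemma 3.1, **whp** all traces up to $\Gamma(x_0)$ have an isolated vertex, and so are optimal.

Consider the grid of points $x=x_0+in^{-7}$ in $[x_0,n]$. The jump rate is at most $n$, so **whp** there is at most one jump between consecutive grid points. At the last grid point, (7) shows that **whp** all vertices outside the independent set $B_0$ have local time at least $n/2$. Also **whp** $G_{n/2}=G$, so the trace then equals $G$.

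Thus it suffices to treat the $O(n^8)$ grid points. Events that hold **wvhp** may be assumed at all of them. Let $\beta>0$ be a small absolute constant, to be determined in Section 5.2. Fix a grid point $x$, and write $\Gamma=\Gamma(x)$ and $\delta=\delta(\Gamma)$. We may assume $\delta\ge1$.

### 5.1 Traces with $\rho(x)\le1-\beta$

Apply Theorem 3.3 with $\varepsilon$ sufficiently small in terms of $\beta$ and $c$. Let $C_1=C_1(\beta,c)$ be large, and independent of $\varepsilon$. If $D\ge C_1\ln n$, then $\delta\ge D/2$ by (T4), while $b=o(D)$. If $D<C_1\ln n$, then $b=O(1)$ and Lemma 3.2(a) applies.

*Cycles.* Suppose $k=\lfloor\delta/2\rfloor\ge1$. By (T4), $s=D-2k\ge c\sigma$. Conditions (Q1)–(Q3) follow from (T1)–(T4), after adjusting the constants, and (Q4) follows from the preceding paragraph. Theorem 4.1 gives $k$ edge-disjoint Hamilton cycles.

*The matching.* If $\delta\ge3$ is odd, take a matching of size $\lfloor n/2\rfloor$ from a Hamilton cycle and delete its edges. The hypotheses of Theorem 4.1 still hold with the same $k$, so we get $k$ cycles avoiding the matching.

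If $\delta=1$, then $D<C_1\ln n$. Match each vertex of degree one to its neighbour. These pairs are disjoint by Lemma 3.2(a), and there are at most $|L|$ of them. Delete their vertices. By the same lemma, every remaining vertex loses at most one neighbour, and those of degree at most $\zeta\ln n$ lose none. The remaining graph therefore satisfies the hypotheses of Theorem 4.1 with $k=1$ and $s=D-2$. Alternate edges of its Hamilton cycle complete the matching.

*Connectivity.* Suppose that $\Gamma-S$ is disconnected and $|S|<\delta$. Let $U$ be a component of $\Gamma-S$. It contains an edge $uv$. We first show that
$$|U\setminus L|\ge c'D\tag{14}$$
for some $c'>0$ independent of $\varepsilon$.

If $D\ge C_1\ln n$, then $(1-\beta/10)\rho(x)\le\rho(y^-)\le1-\beta$ by (8). By (2), **wvhp** the neighbourhoods of any two vertices of $G_{y^-}$ have a union of size at least $(1+\beta/2)D$. Applying this to $u$ and $v$ gives $|U\setminus L|\ge\beta D/2-2b$.

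If $D<C_1\ln n$, then **wvhp** any two vertices of $G_{y^+}$ have at most $20$ common neighbours. Suppose $U\subseteq L$. One of $u,v$ has degree above $\zeta\ln n$, so $\delta>|S|\ge\zeta\ln n-b$. Both have at least $\delta-b$ neighbours in $S$, so they have at least $\delta-2b>20$ common neighbours, a contradiction. Hence $U$ contains a vertex outside $L$. That vertex has at least $D-\varepsilon\sigma-b-\delta\ge c\sigma/2$ neighbours in $U\setminus L$. Since $\sigma\ge D/\sqrt{C_1}$, this proves (14).

The set $(U\cup S)\setminus L$ has at most $(1+1/c')|U\setminus L|$ vertices and spans at least $D|U\setminus L|/4$ edges. By (T3), $|U\setminus L|\ge c''n$, with $c''>0$ independent of $\varepsilon$. This holds for every component. But by (T3) and (1), any two disjoint sets of this size in $\Gamma-L$ are joined by an edge. This contradiction shows that $\kappa(\Gamma)=\delta$.

### 5.2 Traces with $\rho(x)>1-\beta$

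Here we work with the complement of the trace.

**Lemma 5.1.** *Let $\Gamma$ be a graph on $n$ vertices, with $n$ large. Suppose its complement $F$ has maximum degree $\bar\Delta\le n/10$, minimum degree $\bar\delta$ and average degree $\bar a$, where*
$$n(\bar\Delta-\bar a)>4(\bar\Delta+2)(\bar\Delta+1-\bar\delta).\tag{15}$$
*Suppose also that any two vertices have at most $(\bar\Delta+1)/2$ common neighbours in $F$. Then $\Gamma$ is optimal.*

*Proof.* Let $k=\lfloor\delta(\Gamma)/2\rfloor$ and $r=n-1-2k$. Note that $nr$ is even. If $\delta(\Gamma)$ is even, then $r=\bar\Delta$, and we put $F_0=F$. Otherwise $r=\bar\Delta+1$, and we obtain $F_0$ by adding to $F$ a matching of $\Gamma$ of size $\lfloor n/2\rfloor$, which exists by Dirac's theorem. The numbers $r-\deg_{F_0}(v)$ lie between $0$ and $\bar\Delta+1-\bar\delta$, and their sum is at least $n(\bar\Delta-\bar a)$.

Let $F_1\supseteq F_0$ have as many edges as possible subject to $\Delta(F_1)\le r$. Suppose $F_1$ is not $r$-regular. Take vertices $u,v$ of degree below $r$, where $u=v$ only if there is just one such vertex. In that case its degree is at most $r-2$.

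Let $X$ be the union of the closed neighbourhoods of $u$ and $v$ in $F_1$. Then $|X|\le2(\bar\Delta+2)$, and by maximality all vertices outside $X$ have degree $r$. By (15), the degree sum of $F_1-F_0$ outside $X$ exceeds its degree sum on $X$. So some edge $yz$ of $F_1-F_0$ avoids $X$. Replacing it by $uy$ and $vz$ contradicts maximality.

Thus the complement of $F_1$ is a $2k$-regular subgraph of $\Gamma$ avoiding the matching. Theorem 2.5 decomposes it into Hamilton cycles.

Finally, a separator of $\Gamma$ of size less than $\delta(\Gamma)$ would give a complete bipartite subgraph of $F$ with two nonempty sides and at least $\bar\Delta+2$ vertices. Each side has at most $\bar\Delta$ vertices, and hence at least two. This contradicts the bound on common neighbours. ∎

If $\Gamma$ is complete, it is optimal by Theorem 2.5. Otherwise we verify the hypotheses of Lemma 5.1. Put $q=1-\rho(x)$ and $\bar D=nq$. Then $e^{-2x}\le q<\beta$, $d\ge n/2$ and $K_0\omega\le x/100$. By (8), $F$ lies between two binomial random graphs whose densities $q^\pm$ satisfy
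$$n|q^\pm-q|\le2dK_0\omega e^{-1.98x}=O\big(q^{0.9}\sqrt{n\ln n}\big).\tag{16}$$

*Case $\bar D\ge n^{0.1}$.* Put $\bar\sigma=\sqrt{\bar D\ln n}$. The error in (16) is $O(\beta^{0.4}\bar\sigma)$. By (2), (3) and Lemma 2.1, there are absolute constants $c_2,C_2>0$ such that, for small $\beta$, **wvhp**
$$\bar\Delta\ge\bar D+2c_2\bar\sigma,\qquad\bar a\le\bar D+c_2\bar\sigma,\qquad\bar\Delta+1-\bar\delta\le C_2\bar\sigma,\qquad\bar\Delta+2\le2\beta n.$$
Moreover, **wvhp** any two vertices have at most $\bar D/4$ common neighbours in $F$. Lemma 5.1 applies provided $\beta<c_2/(8C_2)$.

*Case $n^{-0.01}\le\bar D<n^{0.1}$.* The error in (16) is $O(n^{-0.3})$. By (2), **wvhp** $\bar\Delta\le n^{0.2}$ and $\bar a\le\bar D+1$. By a union bound, **wvhp** any two vertices have at most $20$ common neighbours in $F$. In the smaller of the two random graphs, a given vertex has degree at least $\bar D+40$ with probability $\Omega(\min\{1,\bar D^{41}\})\ge n^{-1/2}$. So **wvhp** $\bar\Delta\ge\bar D+40$ by Lemma 2.1, and Lemma 5.1 applies.

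*Case $\bar D<n^{-0.01}$.* At the first such grid point, $F$ is contained in a random graph of density $o(1/n)$. So **whp** it is a forest with $o(n)$ edges and maximum degree at most $\ln n$. These properties persist at all later times. Since $\bar\Delta\ge1$, Lemma 5.1 applies at all these times simultaneously.

This completes the proof of Theorem 1, and with it Corollary 2. ∎

### 5.3 Proof of Theorem 3

Since $c>1$, the graph $G$ is typical with probability tending to $1$. Let $x=a'\ln n/d$, where $a'$ is a constant strictly between $a$ and $\psi(c)$.

The number of jumps by time $nx$ has compensator $\sum_u\deg_G(u)\ell_u$. Corollary 2.9(a) with $\theta=\sqrt{d/x}$ gives $\mathbb E_G|\ell_u-x|=O(\sqrt{x/d})=o(x)$ for $u\notin B_0$. The vertices of $B_0$ contribute $o(nxd)$ in expectation. So **whp** the compensator is $(1+o(1))nxd$. Its difference from the number of jumps has mean zero and variance $O(nxd)$. Hence the walk **whp** makes $(a'+o(1))n\ln n$ steps by time $nx$.

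Now $d(1-e^{-x})/\ln n$ tends to $c(1-e^{-a'/c})$, or to $a'$ if $c=\infty$. This limit is below $1$ when $a'<\psi(c)$, and above $1$ when $a'>\psi(c)$. In the first case, Lemma 3.1 shows that **whp** $\Gamma_t\subseteq\Gamma(x)$ has an isolated vertex. In the second, Lemma 3.2(b) gives $\delta(\Gamma_t)\ge\delta(\Gamma(x))=\Omega(\ln n)$ **whp**. Also $\delta(\Gamma_t)\le2t/n=O(\ln n)$, and $\Gamma_t$ is **whp** optimal by Theorem 1. ∎

## 6 Concluding remarks

We have shown that the minimum degree is the only obstruction to Hamilton packings and to vertex connectivity throughout the evolution of the trace on $G(n,p)$.

Our estimates for local times use only degree and spectral information about the base graph. The rest of Section 3 also uses the fact that $G_y$ is a binomial random graph. It would be interesting to know for which deterministic base graphs Theorem 1 remains true. For a regular base graph, the statement at large times amounts to a Hamilton decomposition. Theorem 4.1 cannot provide one, since it needs a gap between the typical degree and the minimum degree.

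One may also ask the dual question: when can the edges of the trace be covered by $\lceil\Delta(\Gamma_t)/2\rceil$ of its Hamilton cycles?
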